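\documentclass[a4paper]{amsart}

\usepackage{amssymb}
\usepackage{lmodern}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}

\theoremstyle{definition}
\newtheorem{construction}[theorem]{Construction}
\newtheorem{remark}[theorem]{Remark}

\numberwithin{equation}{theorem}

\def\CC{{\mathbb C}}
\def\QQ{{\mathbb Q}}
\def\ZZ{{\mathbb Z}}
\def\OO{{\mathcal O}}
\def\YY{{\mathcal Y}}
\def\MM{{\mathcal M}}
\def\quot{/\!\!/}
\def\eps{\varepsilon}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Proj}{Proj}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\gr}{gr}
\DeclareMathOperator{\ddiv}{div}

\title[On unavoidable singularities of quotient presentations]%
{On unavoidable singularities \\ of quotient presentations}
\author{Claude}
\date{Autonomous unpublished manuscript}

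\begin{document}

\begin{abstract}
We determine the smallest class of singularities needed
to write all log terminal quasicones as reductive quotients
of $\QQ$-factorial log terminal varieties.
It consists precisely of the singularities that remain
after iteration of Cox rings and universal covering.
\end{abstract}

\maketitle

\section{Introduction}

We work over the complex numbers, and reductive groups
need not be connected.
A \emph{quasicone} is a normal affine variety
$$
Z \ = \ \Spec R,
\qquad
R \ = \ \bigoplus_{j \ge 0} R_j,
\qquad
R_0 \ = \ \CC.
$$
Its vertex is denoted by $0$.
By a \emph{presentation} of an affine variety $X$ we mean an
isomorphism $X \cong Y \quot G$, where $G$ is a reductive group
acting in an arbitrary way on an affine variety $Y$.
Log terminal surface singularities have presentations with
$Y = \CC^2$.
In higher dimensions $Y$ cannot always be chosen smooth,
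see~\cite{Ma}, and the problem is to find out how mild the
singularities of $Y$ can be made.

Iteration of Cox rings was introduced in~\cite{ArBrHaWr}
as an approach to this problem.
When it ends with a factorial variety $Y$, it yields a
presentation with a solvable group~$G$.
Hausen and Wrobel~\cite{HaWr} determined when this happens
for torus actions of complexity one, and Braun~\cite{Br1}
proved that it happens for all log terminal quasicones.
Including universal covers, Braun and Moraga~\cite{BrMo1}
arrive at a simply connected factorial canonical cover.
Following them, we call a quasicone \emph{scfc} if its
smooth locus is simply connected, its coordinate ring is
factorial and its singularities are canonical.
They show that the scfc cover dominates all
chains of quasi-\'etale covers and abelian quasi-torsors, and
they raise the matter of general reductive groups;
see also~\cite{BrMo2}.
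Such groups do achieve more in examples: the cone over a
Grassmannian is scfc and still is a quotient of a vector space.

We show that, nevertheless, no scfc quasicone can be
dispensed with.
Let us say that a quasicone $Z$ \emph{occurs on} a variety $Y$
if some analytic germ of $Y$ is isomorphic to
$(Z \times \CC^k,0)$ for some $k \ge 0$.

\begin{theorem}
\label{thm:main}
For every scfc quasicone $Z$ there is an scfc quasicone $X$
with the following property.
Let a reductive group $G$ act on a log terminal affine
variety $Y$ such that some analytic germ of $Y \quot G$
is isomorphic to $(X,0)$.
Then $Z$ occurs on a small projective modification of $Y$.
If $Y$ is $\QQ$-factorial or $Z$ is terminal, then $Z$
occurs on $Y$ itself.
\end{theorem}

The variety $X$ is a hypersurface
$h + y_1^a + \ldots + y_N^a = 0$ in $Z \times \CC^N$
which is only barely log terminal at its vertex.
This will force the log discrepancies of $Y$ to be close
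to those of $X$ along the fiber of $X \to Z$ over $0$.
The core of the matter is then a purity theorem, in which
the constant depends neither on the group nor on the
dimension of $Y$.
We write $A_Y(u)$ for the log discrepancy of a divisorial
valuation $u$ over $Y$ and $A_X(u)$ for that of its
restriction to $\CC(X)$.
A morphism \emph{contracts} a prime divisor if it maps it
into a closed set of codimension at least two.

\begin{theorem}
\label{thm:gap}
For every scfc quasicone $Z$ of dimension at least two
there is an $\eps > 0$ with the following property.
Let $\rho \colon X \to Z$ be a smooth morphism of affine
varieties with $L := \rho^{-1}(0)$ irreducible.
Let $\pi \colon Y \to X = Y \quot G$ be a presentation
with $Y$ log terminal that contracts no divisor.
Suppose that
$$
A_Y(u) \ \ge \ (1-\eps) A_X(u)
$$
holds for all divisorial valuations $u$ over $Y$ whose center
on $X$ contains $L$.
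Then $\rho \circ \pi$ is smooth at some point lying over $0 \in Z$.
\end{theorem}

Theorem~\ref{thm:main} settles the problem stated at the
beginning for quasicones and their $\QQ$-factorial
log terminal presentations.

\begin{corollary}
\label{cor:class}
Let $\mathcal{S}$ be a set of isomorphism classes of analytic germs
which contains a germ if and only if it contains its product
with $(\CC,0)$.
Then the following are equivalent.
\begin{enumerate}
\item[(i)]
Every log terminal quasicone has a presentation $Y \quot G$,
where $Y$ is $\QQ$-factorial and log terminal with all its
germs in $\mathcal{S}$.
\item[(ii)]
All germs of all scfc quasicones belong to $\mathcal{S}$.
\end{enumerate}
\end{corollary}

For instance, the trinomial hypersurface
$V(T_{01}^5T_{02} + T_{11}^3T_{12} + T_{21}^2T_{22}) \subseteq \CC^6$
is scfc: it is log terminal by~\cite{ArBrHaWr} and, up to
codimension two, a vector bundle over $\CC^3 \setminus \{0\}$.
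So even $E_8$-singularities in codimension two are unavoidable.
The cones over Grassmannians show that $Y$ cannot be required to
be locally a complete intersection or to have bounded
multiplicities.
The same phenomenon appears for Mori fiber spaces,
regardless of the dimension of their fibers.

\begin{corollary}
\label{cor:mori}
For every scfc quasicone $Z$ there is an scfc quasicone $X$
such that $Z$ occurs on the total space of every
$\QQ$-factorial log terminal Mori fiber space whose base
has an analytic germ isomorphic to $(X,0)$.
In particular, some factorial canonical singularities appear
on no base of a terminal Mori fiber space.
\end{corollary}

The constant $\eps$, and hence the dimension of $X$,
is not made explicit.
The grading of $Z$ enters the proof of Theorem~\ref{thm:gap}
in an essential way, and we leave open what happens for
scfc singularities that are not quasihomogeneous.

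\tableofcontents

\section{Proof of Theorem~\ref{thm:gap}}

The plan is to extend the degree valuation of $Z$ to a
valuation $w$ over $Y$ whose center $T$ has codimension at most
$\dim(Z)$.
Along $T$, the boundedness theorems of birational geometry apply,
whatever the dimension of $Y$; see Lemmas~\ref{lem:acc}
and~\ref{lem:mult}.
We then degenerate $Y$ by means of $w$ and show that the
degeneration has an irreducible general fiber over $Z$;
see Proposition~\ref{prop:closed}.
A monodromy argument finally gives smoothness at the general
point of $T$.

A \emph{valuation over} a normal variety $Y$ is a positive
rational multiple of $\ord_D$, where $D$ is a prime divisor
on a normal variety proper and birational over $Y$.
For a dominant morphism $Y \to X$, its restriction is trivial or
a valuation over $X$.
The trivial valuation has log discrepancy zero.
We refer to~\cite{Ko,KoMo} for singularities of pairs and
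use the following results.

\begin{remark}
\label{rem:facts}
Let $Y$ be a log terminal affine variety.
\begin{enumerate}
\item[(i)]
For every Weil divisor $D$ on $Y$, the algebra
$\bigoplus_{j \ge 0} \OO_Y(jD)$ is finitely generated.
If an exceptional prime divisor $F$ over $Y$ has log discrepancy
less than one for some klt pair $(Y,\Delta)$, then
$\bigoplus_{j \ge 0} \{\varphi \in \OO(Y); \ \ord_F(\varphi) \ge j\}$
is finitely generated.
Its $\Proj$ is a modification $Y_F \to Y$ with $F$ as the
only exceptional divisor, and $-F$ is $\QQ$-Cartier and ample.
See~\cite[Cor.~1.3.2, Cor.~1.4.3]{BCHM}.
\item[(ii)]
The log canonical thresholds of regular functions on log terminal
varieties at scheme points of codimension at most $n$ satisfy the
ascending chain condition.
This is~\cite[Thm.~1.1]{HMX}, applied to general hyperplane sections.
\item[(iii)]
Given $n$ and $d$, the projective varieties $\Sigma$ of dimension at
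most $n$ admitting a $1/d$-lc pair $(\Sigma,\Delta)$ with
$-(K_\Sigma+\Delta)$ ample are bounded~\cite[Thm.~1.1]{Bi}.
\end{enumerate}
\end{remark}

\begin{construction}
\label{constr:Z}
Let $Z = \Spec R$ be an scfc quasicone of dimension $n \ge 2$.
We may assume that the degrees of $R$ generate $\ZZ$.
The canonical module of $R$ has a homogeneous generator $\omega$
of degree $\alpha > 0$.
The weighted blow-up
$$
\tilde Z
\ := \
\Proj \bigoplus_{j \ge 0} R_{\ge j}
\ = \
\bigl((Z \setminus \{0\}) \times \CC\bigr) / \CC^*
$$
has the exceptional divisor $E = \Proj R$, and $A_Z(\ord_E) = \alpha$.
Fix $d > \alpha$ such that $0$ is the only common zero of $R_d$,
fix a general $h \in R_d$ and set $\lambda := \alpha/d$.
Then $(Z,\lambda \ddiv(h))$ is log canonical, and $E$ is its only
divisor of log discrepancy zero.

Now let $\rho \colon X \to Z$ be a flat morphism of affine varieties
with integral fiber $L$ over $0$, and set $I_j := R_{\ge j}\OO(X)$.
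Then $\bigoplus I_j/I_{j+1} = R \otimes \OO(L)$ is a domain.
Thus $v_L(\varphi) := \max\{j; \ \varphi \in I_j\}$ is a valuation.
If $\rho$ is smooth, it is the order along the exceptional divisor
$E \times L$ of $\tilde X := X \times_Z \tilde Z$.
\end{construction}

\begin{lemma}
\label{lem:purity}
Let $B \to Z$ be smooth and $\Phi \colon Y \to B$ a morphism
of normal varieties which is \'etale in codimension one.
If a closed point $y \in Y$ over $0 \in Z$ is isolated in its
$\Phi$-fiber, then $\Phi$ is \'etale at $y$.
\end{lemma}

\begin{proof}
The map of analytic germs
$(Y,y) \to (B,\Phi(y)) \cong (Z \times \CC^l,0)$ is finite.
By purity of the branch locus it is unramified over the smooth locus.
Due to the $\CC^*$-action, $0 \in Z \times \CC^l$ has arbitrarily small
neighborhoods with simply connected smooth locus.
So the map has degree one and is an isomorphism by normality.
\end{proof}

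For the rest of the section, we are in the situation of
Theorem~\ref{thm:gap}.
We set $f := \rho \circ \pi$ and $k := \dim(Y) - n$.
Three upper bounds will be imposed on $\eps$, all depending only on $Z$.
We are free to replace $X$ with an affine open subset meeting $L$.
As $\rho$ is smooth, every valuation $u$ over $Y$ whose center on $X$
contains $L$ satisfies
\begin{equation}
\label{eq:hyp}
A_Y(u) \ \ge \ (1-\eps)A_Z(u) \ \ge \ (1-\eps)\lambda u(h).
\end{equation}

\begin{lemma}
\label{lem:connected}
If $\eps < 1/2$ holds, then we may assume $G$ to be connected.
\end{lemma}

\begin{proof}
Consider the finite morphism $X' := Y \quot G^0 \to X$.
Let $D' \subseteq X'$ be a prime divisor with ramification index $r$
whose image contains $L$.
It is dominated by a prime divisor $D \subseteq Y$, and
$1 = A_Y(\ord_D) \ge (1-\eps)r$ gives $r=1$.
So, after shrinking $X$, the morphism $X' \to X$ is \'etale in
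codimension one.
By Lemma~\ref{lem:purity}, it is \'etale over $L$.
Replace $X$ with an affine open subset of $X'$ which is \'etale over $X$
and meets exactly one component of the preimage of $L$.
\end{proof}

\begin{construction}
\label{constr:w}
Let $G$ be connected.
The projection $Y \times_X \tilde X \to \tilde X$ is a good quotient.
The component of $Y \times_X \tilde X$ dominating $Y$ is closed and
invariant, and hence maps onto $\tilde X$.
Since $E \times L$ is $\QQ$-Cartier, the normalization of this component
contains a prime divisor $F$ dominating $E \times L$.
Set $w := \ord_F$.
This valuation is $G$-invariant and restricts to $mv_L$ on $\CC(X)$
with an integer $m \ge 1$.
Let $T \subseteq Y$ be its center and $\eta$ the generic point of $T$.
Then $T$ dominates $L$; in particular, it is not a divisor.

The morphism $F \to T \times E$ is finite and $\dim(F) - \dim(E) = k$.
So there are $t_1, \ldots, t_k \in \OO(Y)$ restricting to a
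transcendence basis of $\CC(F)$ over $\CC(E)$.
It follows that $T$ has codimension at most $n$, that
$$
\Phi \ := \ (f,t_1,\ldots,t_k) \colon Y \ \to \ Z \times \CC^k
$$
is dominant and generically finite, and that $w$ restricts to
$m \ord_{E \times \CC^k}$.
Let $J$ be the divisor of
$\Phi^*(\omega \wedge dt_1 \wedge \ldots \wedge dt_k)$ on $Y$.
It is $\QQ$-Cartier, and for all valuations $u$ over $Y$ we have
\begin{equation}
\label{eq:jac}
A_Y(u) + u(J) \ = \ A_{Z \times \CC^k}(u).
\end{equation}
In particular, $J$ is effective, because $Z$ is canonical.
\end{construction}

By Remark~\ref{rem:facts}~(ii), we can choose $\eps$ so small
that none of the thresholds considered there lies in the interval
$[(1-\eps)\lambda,\lambda)$.
We assume this from now on.

\begin{lemma}
\label{lem:acc}
In a neighborhood of $\eta$, we have $J=0$ and $\Phi$ is \'etale
in codimension one.
Moreover, $A_Y(w) = m\alpha$.
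\end{lemma}

\begin{proof}
By~\eqref{eq:hyp}, the log canonical threshold of $h$ at $\eta$ is
at least $(1-\eps)\lambda$, and hence at least $\lambda$.
With~\eqref{eq:jac} we obtain
$$
m\alpha - w(J) \ = \ A_Y(w) \ \ge \ \lambda w(h) \ = \ m\alpha.
$$
Thus $w(J)=0$, which means that $J$ misses $\eta$.
For a prime divisor $D \subseteq Y$ not contained in $J$,
equation~\eqref{eq:jac} shows that $\ord_D$ restricts to $\ord_{D'}$
with a prime divisor $D'$ over $Z \times \CC^k$ of log discrepancy one.
If $D'$ were exceptional, its center would lie over the singular
locus of $Z$, and $\pi$ would contract $D$.
So $\Phi$ is \'etale at the generic point of $D$.
\end{proof}

The next argument follows Moraga's bound~\cite{Mo} on the
discrepancies of plt blow-ups.

\begin{lemma}
\label{lem:mult}
We have $m \le m_0$ with a number $m_0$ depending only on $Z$.
\end{lemma}

\begin{proof}
We forget the group and shrink $Y$ around $\eta$ to achieve $J=0$.
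By~\eqref{eq:jac}, the log discrepancies of prime divisors with respect
to $(Y,\lambda\ddiv(h))$ lie in $d^{-1}\ZZ_{\ge 0}$.
They vanish only for the finitely many divisors lying over
$E \times \CC^k$.
No two of these meet on a log resolution, since otherwise blowing up
would give infinitely many.
By the connectedness theorem~\cite[Thm.~5.48]{KoMo}, we may shrink
$Y$ further such that $F$ is the only one.

Remark~\ref{rem:facts}~(i), applied to $(Y,c\ddiv(h))$ with $c$ slightly
less than $\lambda$, yields $\mu \colon Y_F \to Y$.
We have $K_{Y_F}+F = \mu^*K_Y + m\alpha F$ and
$m\alpha F \le \lambda\mu^*\ddiv(h)$.
So all prime divisors other than $F$ have log discrepancy at least $1/d$
with respect to $(Y_F,F)$.
By adjunction~\cite[Chap.~4]{Ko}, the divisor $F$ is normal, the
pair $(F,\Delta)$ given by the different is $1/d$-lc, and $d!F$ is
Cartier outside a subset of codimension at least two in $F$.

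Let $\Sigma$ be a component of a general fiber of $F \to T$.
Then $1 \le \dim(\Sigma) < n$, and
$-(K_\Sigma + \Delta|_\Sigma) \equiv -m\alpha F|_\Sigma$ is ample.
By Remark~\ref{rem:facts}~(iii), there is a very ample divisor on
$\Sigma$ whose general complete intersection curve $C$ satisfies
$-K_\Sigma \cdot C \le M$, where $M$ depends only on $n$ and $d$.
As $d!F$ is Cartier along $C$, we conclude
$$
\frac{m\alpha}{d!}
\ \le \
-m\alpha F \cdot C
\ = \
-(K_\Sigma + \Delta|_\Sigma) \cdot C
\ \le \
M.
$$
This is the desired bound.
\end{proof}

Our last requirement on $\eps$ is $\eps(1+m_0\alpha) < 1/4$.

\begin{construction}
\label{constr:degen}
By~\eqref{eq:hyp}, we may shrink $X$ such that
$(Y,(1-2\eps)\lambda\ddiv(h))$ is klt.
For this pair, $F$ has log discrepancy $2\eps m\alpha < 1$.
With $\mathfrak{a}_j := \{\varphi \in \OO(Y); \ w(\varphi) \ge j\}$,
Remark~\ref{rem:facts}~(i) gives a normal affine variety and a prime
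divisor on it:
$$
\YY \ := \ \Spec \bigoplus_{j \in \ZZ} \mathfrak{a}_j s^{-j},
\qquad
Y_0 \ := \ \ddiv(s) \ = \ \Spec \gr_w \OO(Y).
$$
Both carry an action of $G \times \CC^*$; note that $Y_0$ need not be normal.
The birational morphism $\YY \to Y \times \CC$ is an isomorphism outside
$Y_0$, and $Y_0$ has discrepancy $A_Y(w) = m\alpha$.
In particular, $K_\YY$ is $\QQ$-Cartier.
We define a morphism
$$
q \colon \YY \ \to \ Z,
\qquad
q^*g \ := \ s^{-mj}f^*g
\quad \text{for } g \in R_j.
$$
The degree zero part of $\OO(Y_0)$ is $\OO(T)$, which gives maps
$Y_0 \to T \to L$.
As $G$ is reductive, we have
$\OO(Y_0)^G = \gr_w \OO(X) = R \otimes \OO(L)$, where the first factor
is embedded by $q^*$.
Thus $Y_0 \quot G = Z \times L$.
\end{construction}

\begin{proposition}
\label{prop:closed}
The field $\CC(Z)$ is algebraically closed in $\CC(Y_0)$.
\end{proposition}

\begin{proof}
Let $g \in R$ be a homogeneous prime element, and let $P \subseteq Y_0$
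be an irreducible subvariety of codimension one which dominates both
$V(g) \subseteq Z$ and $L$.
We claim that the two-dimensional local ring $\OO_{\YY,P}$ is regular
with parameters $q^*g$ and $s$.

Consider a $\CC^*$-invariant valuation $u$ over $\YY$ with center $P$.
Let $A_Z(u)$ be formed via $f$ as before, and let $A'(u)$ be the
log discrepancy of the restriction of $u$ along
$(q,s) \colon \YY \to Z \times \CC$.
Being invariant, $u$ is monomial in $s$ over $\CC(Y)$.
Together with $f^*\omega \wedge ds = s^{m\alpha} q^*\omega \wedge ds$,
this gives
$$
A_\YY(u) \ = \ A_Y(u) + (1-m\alpha)u(s),
\qquad
A'(u) \ = \ A_Z(u) + (1-m\alpha)u(s).
$$
The center of $u$ on $Z \times \CC$ is $V(g) \times \{0\}$, along which
$g$ and $s$ are regular parameters.
Hence $A'(u) \ge u(q^*g) + u(s)$, and thus
$A_Z(u) \le (1+m\alpha)A'(u)$.
The center of $u$ on $X$ is $L$.
With the ideal $I := \langle q^*g,s \rangle$, we infer
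from~\eqref{eq:hyp} that
\begin{equation}
\label{eq:surface}
A_\YY(u)
\ \ge \
A'(u) - \eps A_Z(u)
\ > \
\frac{3}{4} A'(u)
\ \ge \
\frac{3}{2} u(I).
\end{equation}
If $\OO_{\YY,P}$ were singular, an exceptional divisor of its minimal
resolution would violate~\eqref{eq:surface}.
So it is regular, say with maximal ideal $\mathfrak{m}$.
The $\mathfrak{m}$-adic order excludes $I \subseteq \mathfrak{m}^2$.
If $I \ne \mathfrak{m}$, then $I + \mathfrak{m}^2 = \langle x,y^2 \rangle$
with regular parameters $x,y$.
The Rees valuation of this ideal has weights $(2,1)$ and
violates~\eqref{eq:surface} as well.
All these valuations are $\CC^*$-invariant, because $P$ and $I$ are.
This proves the claim.

Now let $Y_0^\nu$ be the normalization of $Y_0$ and $U \to Z$ the
normalization of $Z$ in the algebraic closure of $\CC(Z)$ in $\CC(Y_0)$.
The group $\CC^*$ acts on $U$, and the connected group $G$ acts trivially.
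We obtain morphisms
$$
Y_0^\nu \ \to \ Y_0^\nu \quot G \ \to \ U \times L \ \to \ Z \times L.
$$
Here $Y_0^\nu \quot G$ is finite over $Y_0 \quot G = Z \times L$ and
$U \times L$ is irreducible.
Thus $Y_0^\nu \to U \times L$ is surjective.
Suppose that $U \to Z$ is ramified along a prime divisor $D$.
Then $D$ is $\CC^*$-invariant and lies over some $V(g)$ as above.
By surjectivity, some component of the zero set of $q^*g$ in $Y_0^\nu$
dominates $D \times L$.
By the claim, $q^*g$ has order one along it; a contradiction.
So $U \to Z$ is \'etale over the simply connected smooth locus of $Z$,
and $U = Z$ follows.
\end{proof}

Set $S := \gr_w \OO_{Y,\eta}$ and $\kappa := \CC(T)$.
Then $S = \OO(Y_0) \otimes_{\OO(T)} \kappa$ is a finitely generated
graded $\kappa$-algebra with $S_0 = \kappa$.
It contains $R[t] := R[t_1,\ldots,t_k]$, and its field of fractions
$\CC(Y_0)$ is finite over $\CC(Z)(t)$.

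\begin{lemma}
\label{lem:graded}
The ring $S$ is normal, and any two coprime homogeneous elements of $R$
of positive degree generate an ideal of height two in $S$.
The derivations $\partial/\partial t_i$ of $R[t]$ extend to commuting
derivations $\partial_i$ of degree zero of $S$.
\end{lemma}

\begin{proof}
Let $\theta$ be the derivation of $R[t]$ multiplying $R_j[t]$ by $j$.
The derivations $\theta$ and $\partial/\partial t_i$ extend uniquely to
$\CC(Y)$.
By Lemma~\ref{lem:acc} and normality, they preserve $\OO := \OO_{Y,\eta}$.
They are logarithmic along $E \times \CC^k$.
Since ramification is tame, they are logarithmic along $F$ as well, that is,
they preserve the ideals $\mathfrak{a}_j\OO$.
So they induce derivations of degree zero of $S$, which proves the last
assertion.

The derivation induced by $\theta$ multiplies $S_j$ by $j/m$, because
these two derivations agree on $R[t]$, over which $S$ is algebraic.
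Consequently, $\theta$ is diagonalizable on $\OO/\mathfrak{a}_j\OO$.
The eigenspace decompositions are compatible isomorphisms
$\OO/\mathfrak{a}_j\OO \cong S/S_{\ge j}$ of $R$-algebras.
By finite generation, the $\mathfrak{a}_j\OO$ define the adic topology of
the local ring $\OO$.
We arrive at an isomorphism of $R$-algebras
\begin{equation}
\label{eq:complete}
\widehat{\OO}_{Y,\eta} \ \cong \ \widehat{S},
\end{equation}
where $S$ is completed at $S_{>0}$.
Hence $S$ is normal.
The statement on heights holds in $\OO$, because $\pi$ contracts no
divisor, and~\eqref{eq:complete} carries it over to $S$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:gap}]
We first show $\dim(T) = k$.
If an element of $\CC(Y_0)$ is killed by all $\partial_i$, then so are
the coefficients of its minimal polynomial over $\CC(Z)(t)$.
By Proposition~\ref{prop:closed}, the field of constants of the
$\partial_i$ is therefore $\CC(Z)$.
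A non-constant element of $\kappa \cap \CC(Z)$ would be a quotient
$g_1/g_2$ of coprime homogeneous elements of $R$ of positive degree with
$g_1S = g_2S$, which contradicts Lemma~\ref{lem:graded}.
Thus $\kappa \cap \CC(Z) = \CC$.
A differential subfield is linearly disjoint from the constants of the
ambient field over its own constants.
So $\kappa$ and $\CC(Z)$ are linearly disjoint over $\CC$.
This gives $\dim(T) + n \le \dim(Y_0) = k+n$.
It follows that $\kappa$ is finite over $\CC(t)$.

Choose a non-empty affine open subset $T' \subseteq T$, with preimage
$Y_0' \subseteq Y_0$, such that $T'$ is \'etale over $\CC^k$, the
homogeneous components of $\OO(Y_0')$ are locally free over $T'$ and
stable under the $\partial_i$, and the fibers of $Y_0' \to T'$ are normal.
These fibers are quasicones of dimension $n$.
The $\partial_i$ define flat connections on the homogeneous components.
They are compatible with multiplication, and the elements of $R$ are
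horizontal.
Parallel transport thus identifies any two fibers as varieties over $Z$.

Fix a fiber $Z'$.
Then $q \colon Z' \to Z$ is dominant and generically finite.
The monodromy group $\Gamma$ acts on $Z'$ by graded automorphisms over $Z$
and hence is finite.
For general $z \in Z$, the fiber of $Y_0' \to Z$ over $z$ is the covering
of $T'$ associated with the finite $\Gamma$-set $q^{-1}(z) \cap Z'$.
It is irreducible by Proposition~\ref{prop:closed}.
So $\Gamma$ acts transitively on this set, and $Z'/\Gamma \to Z$ is
birational.

Write a homogeneous element of $\OO(Z')^\Gamma$ as $g_1/g_2$ with coprime
homogeneous $g_i \in R$.
If $g_2$ had positive degree, then $g_1$ and $g_2$ would vanish along a
common divisor of $Z'$.
By parallel transport, the same would hold in all fibers over $T'$,
contradicting Lemma~\ref{lem:graded}.
We conclude $\OO(Z')^\Gamma = R$.
In particular, all fibers of $Y_0' \to T'$ are finite over $Z$.

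Consequently, $R_{>0}S$ is primary to $S_{>0}$.
By~\eqref{eq:complete}, the variety $T$ is an irreducible component of
$f^{-1}(0)$.
Since $T \to \CC^k$ is generically finite, a general point $y \in T$ is
isolated in its $\Phi$-fiber.
Lemmas~\ref{lem:acc} and~\ref{lem:purity} show that $\Phi$ is \'etale
at~$y$.
Hence $f$ is smooth at $y$.
\end{proof}

\section{Proof of Theorem~\ref{thm:main}}

It remains to construct a variety $X$ for which the inequality of
Theorem~\ref{thm:gap} holds automatically.
For a presentation $Y \to X$ of $\QQ$-Gorenstein varieties and a
valuation $v$ over $X$, we consider the loss of log discrepancy
$$
\delta(v)
\ := \
\sup \{A_X(v) - A_Y(u); \ u \text{ a valuation over } Y
\text{ restricting to } v\}.
$$
Proposition~\ref{prop:mono} says that $\delta$ is monotone in $v$.
Construction~\ref{constr:X} makes $\delta$ small at the vertex, and
Lemma~\ref{lem:izumi} allows us to compare with other valuations.

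That $X$ inherits klt type singularities from $Y$ is due to
Braun, Greb, Langlois and Moraga~\cite{BGLM}.
The monotonicity plays here the role of the canonical bundle
formula~\cite{Am}.
It is an algebraic counterpart of Berndtsson's complex Pr\'ekopa
theorem~\cite{Be}, see also~\cite{DeHuJi}, and we prove it with Viehweg's
fiber product trick~\cite{Vi}.

\begin{proposition}
\label{prop:mono}
Let $Y \to X = Y \quot G$ be a presentation with $Y$ log terminal and
$K_X$ $\QQ$-Cartier.
Let $v,v_0$ be valuations over $X$ with $v \le cv_0$ on $\OO(X)$ for some
$c>0$.
Then we have $\delta(v) \le c\,\delta(v_0) \le c A_X(v_0)$.
\end{proposition}

\begin{proof}
The second inequality is clear.
Choose a projective resolution $\sigma \colon X' \to X$ on which, after
rescaling, $v$ and $v_0$ are the orders along prime divisors.
Choose a divisor $H$ on $X'$, very ample over $X$.
Subtracting the divisor of an element of $\OO(X)$, we achieve
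$\sigma_*H \le 0$.

For $j \ge 1$, let $Y_j$ be the closure of the generic fiber in the
$j$-fold fiber product of $Y$ over $X$, and $Y_j'$ its closure in
$Y_j \times_X X'$.
Let $W \to Y_j'$ be a projective $G^j$-equivariant log resolution,
possibly with several components.
We have maps $p_i \colon W \to Y$ and $g \colon W \to X'$.
Omitting obvious pullbacks, set
$$
\Lambda \ := \ K_W - K_X - \sum_{i=1}^j p_i^*(K_Y-K_X).
$$
Over the generic points, the relative canonical sheaf of $W$ is
canonically the tensor product of those of the factors.
Thus $\Lambda$ is a well-defined invariant $\QQ$-divisor, and we may assume
that it has simple normal crossing support.
The sheaf
$$
\MM \ := \ \bigl(g_*\OO_W(\lceil \Lambda \rceil)\bigr)^{G^j}
$$
is coherent, because $W \to Y_j'$ is proper and $Y_j' \to X'$ is a good
quotient.
The generic fiber of $Y_j \to X$ is a product of log terminal varieties,
and over it $\Lambda$ is the discrepancy divisor.
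So $\lceil \Lambda \rceil$ is effective and exceptional there, and the
generic stalk of $\MM$ is $\CC(X)$.

\smallskip
\noindent
\emph{Step 1.}
Let $Q \subseteq X'$ be a prime divisor; we write $A_X(Q)$ and
$\delta(Q)$ for the values at $\ord_Q$.
We claim that $\delta(Q)$ is finite and that the stalk of $\MM$ at the
generic point of $Q$ is
\begin{equation}
\label{eq:stalk}
\{\varphi \in \CC(X); \ \ord_Q(\varphi) > j\delta(Q) - A_X(Q)\}.
\end{equation}
For a valuation $u$ over $W$, set $\ell(u) := A_W(u) + u(\Lambda)$.
A function $\varphi$ is a section of $\OO_W(\lceil \Lambda \rceil)$ on an
open set if and only if $\ell(u) + u(\varphi) > 0$ for all $u$ over this set.
So it suffices to show that $A_X(Q) - j\delta(Q)$ is the minimum of $\ell$
on the valuations restricting to $\ord_Q$.

Take a resolution $Y'' \to Y_1'$ with a reduced simple normal crossing
divisor $D = \sum D_\nu$ containing the preimage of $Q$ and all divisors
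exceptional over $Y$.
Write the pullback of $Q$ as $\sum e_\nu D_\nu$.
After shrinking $X'$ around the generic point of $Q$, the morphism
$(Y'',D) \to (X',Q)$ is log smooth.
We have
$$
\Theta
\ := \
(K_{Y''}+D-K_Y) - (K_{X'}+Q-K_X)
\ = \
\sum_\nu \bigl(A_Y(D_\nu) - e_\nu A_X(Q)\bigr) D_\nu.
$$
The normalization $W''$ of the $j$-fold fiber product of $Y''$ over $X'$,
with the reduced preimage $D''$ of the boundaries, is log smooth over
$(X',Q)$ as well.
Its relative log canonical divisor is the sum of those of the factors.
For $u$ restricting to $\ord_Q$, this means
$$
\ell(u) \ = \ A_{W'',D''}(u) + A_X(Q) + \sum_{i=1}^j u(p_i^*\Theta).
$$
Let $\delta'$ be the maximum of the numbers
$A_X(Q) - A_Y(D_\nu)/e_\nu$ with $e_\nu > 0$.
Then $\Theta \ge -\delta' \sum e_\nu D_\nu$.
As $(W'',D'')$ is log canonical, we get $\ell(u) \ge A_X(Q) - j\delta'$.
Equality holds for a divisor of $W''$ lying over
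$D_\nu \times_Q \ldots \times_Q D_\nu$, where $\nu$ attains the maximum.
The case $j=1$ shows $\delta' = \delta(Q)$, and the claim follows.

\smallskip
\noindent
\emph{Step 2.}
With $e := \dim(X)$, the sheaf $\MM(eH)$ is globally generated for every~$j$.
Indeed, $\Lambda - K_W$ is $\QQ$-linearly a pullback from the affine
scheme $Y_j$.
For $l \ge 0$, relative Kawamata--Viehweg vanishing shows that
$\OO_W(\lceil \Lambda \rceil + lg^*H)$ has no higher direct images under the
birational morphisms to $Y_j$ and to $Y_j'$.
Hence it has no higher cohomology and, $Y_j' \to X'$ being affine, no
higher direct images under $g$.
Passing to the invariant direct summand, we obtain $H^i(X',\MM(lH)) = 0$
for $i>0$ and $l \ge 0$.
Castelnuovo--Mumford regularity gives the assertion.

\smallskip
\noindent
\emph{Step 3.}
Let $\varphi_j \in \CC(X)$ be a global section of $\MM(eH)$ generating it at
the generic point of the center of $v_0$.
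If $Q$ is not exceptional over $X$, then a prime divisor of $Y$ dominates
$\sigma(Q)$, which implies $\delta(Q) \ge 0$.
From~\eqref{eq:stalk} and $\sigma_*H \le 0$ we get $\ord_Q(\varphi_j) > -1$.
Thus $\varphi_j \in \OO(X)$.
Again by~\eqref{eq:stalk}, there is a constant $M$ independent of $j$ with
$$
j\delta(v) - M
\ \le \
v(\varphi_j)
\ \le \
cv_0(\varphi_j)
\ \le \
c(j\delta(v_0) + M).
$$
Dividing by $j$ and letting $j$ tend to infinity completes the proof.
\end{proof}

\begin{lemma}
\label{lem:izumi}
There is a constant $\gamma > 0$ depending only on $Z$ such that the
following holds.
Let $X \to Z$ be a smooth morphism of affine varieties with irreducible
fiber $L$ over $0$, and let $v$ be a valuation over $X$ whose center
contains $L$.
Then $v \le \gamma A_X(v) v_L$ on $\OO(X)$.
\end{lemma}

\begin{proof}
By Li's Izumi inequality~\cite[Thm.~3.1]{Li}, there is a $\gamma$ such that
$u \le \gamma A_Z(u)\ord_0$ holds on $R$ for all valuations $u$ centered
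at $0$.
So any non-zero $\psi \in R_j$ with $j>0$ has log canonical threshold at
least $1/(\gamma j)$ at $0$.

Let $0 \ne \varphi \in \OO(X)$ and $j := v_L(\varphi)$.
If $j=0$, then $v(\varphi)=0$.
Otherwise, identify $X$ analytically near a general point $x \in L$ with
$Z \times L$.
The function $s^{-j}\varphi(s \cdot z,x')$ is holomorphic near
$(0,x,0) \in Z \times L \times \CC$, and it restricts to a non-zero
$\psi \in R_j$ on $Z \times \{x\} \times \{0\}$.
By inversion of adjunction, its log canonical threshold is at least
$1/(\gamma j)$ near $(0,x,0)$.
Looking at small $s \ne 0$, we obtain the same bound for $\varphi$ at $x$.
As the center of $v$ contains $x$, this gives
$v(\varphi) \le \gamma j A_X(v)$.
\end{proof}

\begin{construction}
\label{constr:X}
Let $Z$, $\alpha$, $d$ and $h$ be as in Construction~\ref{constr:Z}.
For an integer $b \ge 4$, set $N := b(d-\alpha)+1$ and
$$
X \ := \ V(h + y_1^{bd} + \ldots + y_N^{bd}) \ \subseteq \ Z \times \CC^N.
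$$
We grade $\OO(X)$ by giving $R_j$ the degree $bj$ and each $y_i$ the degree one.
Let $v_0(\varphi)$ be the lowest degree appearing in $\varphi \in \OO(X)$.
The projection $\rho \colon X \to Z$ is flat, and it is smooth where
$y \ne 0$.
Its fiber $L$ over $0$ is a normal Fermat cone.
\end{construction}

\begin{lemma}
\label{lem:X}
The variety $X$ is an scfc quasicone, and $A_X(v_0) = 1$.
\end{lemma}

\begin{proof}
The ring $\OO(X)$ is Gorenstein, and its canonical module is generated in
degree $b\alpha + N - bd = 1$.
Where $y \ne 0$, the singularities of $X$ are rational, because $\rho$ is
smooth.
The regular sequence $y_1,\ldots,y_N$ cuts out $V(h) \subseteq Z$, which has
rational singularities outside $0$ by Bertini's theorem.
By Elkik's theorem~\cite{El}, the singularities of $X \setminus \{0\}$ are
rational.
Hence $X$ is a quasicone, log terminal outside the vertex, with
$A_X(v_0) = 1 > 0$.
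The weighted blow-up of the vertex shows that $X$ is log terminal, and thus
canonical.

The generic fiber of $\rho$ is the complement of a hyperplane section in
a smooth projective hypersurface of dimension $N-1 \ge 4$.
By the Grothendieck--Lefschetz theorem, it has trivial divisor class group.
All fibers of $\rho$ are integral, so the prime divisors of $X$ not dominating
$Z$ are pullbacks and hence principal.
Thus $\OO(X)$ is factorial.
Over the smooth locus of $Z$, the restriction of $\rho$ to $y \ne 0$ is smooth
and surjective with connected fibers.
Its general fiber is a simply connected Milnor fiber.
The exact sequence of fundamental groups~\cite[Lemma~1.5]{No} shows that
this open subset, and therefore the smooth locus of $X$, is simply connected.
\end{proof}

\begin{lemma}
\label{lem:remove}
Let $Y \to X$ be a presentation with $Y$ log terminal.
Then there are an equivariant small projective modification $Y^+ \to Y$ and an
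invariant affine open subset $Y^\circ \subseteq Y^+$ such that
$Y^\circ \to X$ is a presentation contracting no divisor.
The variety $Y^+$ is log terminal, and $Y^+ = Y$ if $Y$ is $\QQ$-factorial.
\end{lemma}

\begin{proof}
By generic flatness, all contracted prime divisors lie in the zero set of
some $0 \ne \varphi \in \OO(X)$.
Let $D$ be their sum and $Y^+ := \Proj \bigoplus_{j \ge 0} \OO_Y(jD)$;
see Remark~\ref{rem:facts}~(i).
This is a small, hence crepant, modification, and it is trivial if $D$ is
$\QQ$-Cartier.
The strict transform of $D$ is ample.
So its complement $Y^\circ$ is affine, with
$\OO(Y^\circ) = \OO(Y \setminus D)$.
An invariant of this ring lies in $\OO(X)_\varphi$.
It has no poles on $X$, since every prime divisor of $X$ is dominated by one
of $Y \setminus D$.
Thus $Y^\circ \quot G = X$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
For smooth $Z$ there is nothing to prove, so assume $\dim(Z) \ge 2$.
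Take $\eps < 1/2$ as in Theorem~\ref{thm:gap} and $\gamma$ as in
Lemma~\ref{lem:izumi}.
Let $X$ be given by Construction~\ref{constr:X} with $b \ge \gamma/\eps$.

Consider $Y$ and $G$ as in the statement.
By Artin approximation, $(X,0)$ and the given point of $Y \quot G$ have a
common connected affine \'etale neighborhood $(X_1,x_1)$.
As $L$ is normal, we may assume that its preimage $L_1 \subseteq X_1$ is
irreducible.
Let $Y_1$ be a connected component of $Y \times_{Y \quot G} X_1$ and
$G_1 \subseteq G$ its stabilizer.
Then $Y_1$ is \'etale over $Y$, and $X_1 = Y_1 \quot G_1$.

Extend $v_0$ to the valuation over $X_1$ centered at $x_1$.
It has log discrepancy one and takes values at least $bj$ on
$R_{\ge j}\OO(X_1)$.
Thus $bv_{L_1} \le v_0$ holds on $\OO(X_1)$.
Let $u$ be a valuation over $Y_1$ with a non-trivial restriction $v$ to $X_1$
whose center contains $L_1$.
Lemma~\ref{lem:izumi}, applied to an affine open subset of $X_1$ which meets
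$L_1$ and is smooth over $Z$, yields $v \le \eps A_{X_1}(v) v_0$ on $\OO(X_1)$.
Now Proposition~\ref{prop:mono} gives
\begin{equation}
\label{eq:small}
A_{X_1}(u) - A_{Y_1}(u)
\ \le \
\delta(v)
\ \le \
\eps A_{X_1}(u) A_{X_1}(v_0)
\ = \
\eps A_{X_1}(u).
\end{equation}

\smallskip
\noindent
\emph{Case 1.}
The map $Y \to Y \quot G$ contracts no divisor.
Then Theorem~\ref{thm:gap} applies over the open subset just used.
So $Y_1 \to Z$ is smooth at a point over $0$, and $Z$ occurs on $Y$.

\smallskip
\noindent
\emph{Case 2.}
In general, apply Case~1 to the variety $Y^\circ$ of Lemma~\ref{lem:remove}.
We see that $Z$ occurs on $Y^+$, which equals $Y$ if $Y$ is $\QQ$-factorial.

\smallskip
\noindent
\emph{Case 3.}
The quasicone $Z$ is terminal.
Then $X_1$ is terminal and Gorenstein at the generic point of $L_1$.
For a contracted prime divisor $D \subseteq Y_1$ whose center on $X_1$ contains
$L_1$, we would have $A_{X_1}(\ord_D) \ge 2$, contradicting~\eqref{eq:small}.
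So no divisor is contracted over a suitable affine open subset of $X_1$ meeting
$L_1$, and we conclude as in Case~1.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:class}]
Every germ of a quasicone appears arbitrarily close to the vertex.
Thus Theorem~\ref{thm:main} shows that (i) implies (ii).

For the converse we recall the construction of the scfc cover~\cite{BrMo1}
in the graded case.
Let $X$ be a log terminal quasicone.
The fundamental group $\Gamma$ of its smooth locus is finite~\cite{Br2}, and the
universal cover gives a log terminal quasicone $X'$ with $X = X'/\Gamma$.
By~\cite[Thm.~2]{Br1}, the spectrum $Y$ of the Cox ring of $X'$ is a canonical
quasicone.
The class group of $X'$ is torsion free, so $\OO(Y)$ is factorial.
Over the smooth locus of $X'$, the map $Y \to X'$ is a torus bundle.
Hence the fundamental group of the smooth locus of $Y$ is abelian.
It is finite by~\cite{Br2}, and thus trivial, as $Y$ has neither torsion divisor
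classes nor non-constant units.
By~\cite[Sec.~4.2.4]{ArDeHaLa}, the action of $\Gamma$ lifts to an action on $Y$
of an extension $G$ of $\Gamma$ by the torus.
Then $X = Y \quot G$ is a presentation with $Y$ scfc.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:mori}]
Take $X$ as in the proof of Theorem~\ref{thm:main}, and let $W \to B$ be a Mori
fiber space as in the statement, where we may assume $B$ to be affine.
A prime divisor of $W$ not dominating $B$ is numerically trivial over $B$, and
thus a union of fibers whose image is a divisor.
So no divisor is contracted.
For sufficiently divisible $l$, consider
$$
Y \ := \ \Spec \bigoplus_{j \ge 0} H^0(W,\OO_W(-jlK_W)),
\qquad
Y \quot \CC^* \ = \ B.
$$
The vertex section $B \subseteq Y$ has codimension at least two, and its
complement is a $\CC^*$-bundle over $W$.
Hence $Y \to B$ contracts no divisor and $lK_Y$ is trivial.
Moreover, $Y$ is log terminal: it is dominated by the total space of
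$\OO_W(lK_W)$, whose zero section has log discrepancy $1/l$.

By Case~1 in the proof of Theorem~\ref{thm:main}, the morphism $Y_1 \to Z$ is
smooth along a subset of dimension $\dim(Y)-n$ of its fiber over $0$.
The vertex section meets this fiber only in dimension $\dim(B)-n$.
So $Z$ occurs on $Y \setminus B$ at a point where $Y_1 \to Z$ is smooth.
Near this point, $Y_1 \to Z$ factors through a smooth morphism to
$W \times_B X_1$.
Hence $W \times_B X_1 \to Z$ is smooth at a point over $0$, and $Z$ occurs on $W$.
For the last assertion, choose $Z$ to be non-terminal.
\end{proof}

\begin{thebibliography}{99}

\bibitem{Am}
F.~Ambro:
\emph{The moduli b-divisor of an lc-trivial fibration.}
Compos. Math. 141 (2005), 385--403.

\bibitem{ArBrHaWr}
I.~Arzhantsev, L.~Braun, J.~Hausen, M.~Wrobel:
\emph{Log terminal singularities, platonic tuples and iteration of Cox rings.}
Eur. J. Math. 4 (2018), 242--312.

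\bibitem{ArDeHaLa}
I.~Arzhantsev, U.~Derenthal, J.~Hausen, A.~Laface:
\emph{Cox rings.}
Cambridge Studies in Advanced Mathematics 144, Cambridge University Press, 2015.

\bibitem{Be}
B.~Berndtsson:
\emph{Prekopa's theorem and Kiselman's minimum principle for
plurisubharmonic functions.}
Math. Ann. 312 (1998), 785--792.

\bibitem{Bi}
C.~Birkar:
\emph{Singularities of linear systems and boundedness of Fano varieties.}
Ann. of Math. 193 (2021), 347--405.

\bibitem{BCHM}
C.~Birkar, P.~Cascini, C.~D.~Hacon, J.~McKernan:
\emph{Existence of minimal models for varieties of log general type.}
J. Amer. Math. Soc. 23 (2010), 405--468.

\bibitem{Br1}
L.~Braun:
\emph{Gorensteinness and iteration of Cox rings for Fano type varieties.}
Math. Z. 301 (2022); arXiv:1903.07996.

\bibitem{Br2}
L.~Braun:
\emph{The local fundamental group of a Kawamata log terminal singularity is finite.}
Invent. Math. 226 (2021), 845--896.

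\bibitem{BGLM}
L.~Braun, D.~Greb, K.~Langlois, J.~Moraga:
\emph{Reductive quotients of klt singularities.}
Invent. Math. 237 (2024), 1643--1682.

\bibitem{BrMo1}
L.~Braun, J.~Moraga:
\emph{Iteration of Cox rings of klt singularities.}
arXiv:2103.13524.

\bibitem{BrMo2}
L.~Braun, J.~Moraga:
\emph{Reductive covers of klt varieties.}
arXiv:2210.10095.

\bibitem{DeHuJi}
F.~Deng, J.~Hu, W.~Jiang:
\emph{Curvature positivity of invariant direct images of Hermitian vector bundles.}
arXiv:2009.01173.

\bibitem{El}
R.~Elkik:
\emph{Singularit\'es rationnelles et d\'eformations.}
Invent. Math. 47 (1978), 139--147.

\bibitem{HMX}
C.~D.~Hacon, J.~McKernan, C.~Xu:
\emph{ACC for log canonical thresholds.}
Ann. of Math. 180 (2014), 523--571.

\bibitem{HaWr}
J.~Hausen, M.~Wrobel:
\emph{On iteration of Cox rings.}
J. Pure Appl. Algebra 222 (2018), 2737--2745.

\bibitem{Ko}
J.~Koll\'ar:
\emph{Singularities of the minimal model program.}
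Cambridge Tracts in Mathematics 200, Cambridge University Press, 2013.

\bibitem{KoMo}
J.~Koll\'ar, S.~Mori:
\emph{Birational geometry of algebraic varieties.}
Cambridge Tracts in Mathematics 134, Cambridge University Press, 1998.

\bibitem{Li}
C.~Li:
\emph{Minimizing normalized volumes of valuations.}
Math. Z. 289 (2018), 491--513.

\bibitem{Ma}
D.~Mallory:
\emph{Bigness of the tangent bundle of del Pezzo surfaces and $D$-simplicity.}
Algebra Number Theory 15 (2021), 2019--2036.

\bibitem{Mo}
J.~Moraga:
\emph{On minimal log discrepancies and Koll\'ar components.}
arXiv:1810.10137.

\bibitem{No}
M.~V.~Nori:
\emph{Zariski's conjecture and related problems.}
Ann. Sci. \'Ecole Norm. Sup. 16 (1983), 305--344.

\bibitem{Vi}
E.~Viehweg:
\emph{Weak positivity and the additivity of the Kodaira dimension for
certain fibre spaces.}
Adv. Stud. Pure Math. 1 (1983), 329--353.

\end{thebibliography}

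\end{document}
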